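\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.00in]{geometry}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{heuristic*}{Heuristic}

\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\nubdpp}{\nu_{\mathrm{BDPP}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}

\title[Numerical dimensions on a ruled threefold]{Numerical Iitaka dimensions differ on a ruled threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

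\begin{document}

\begin{abstract}
Lesieutre showed that for a pseudoeffective \(\R\)-divisor \(D\) and an ample divisor \(A\) on a smooth projective threefold \(X\), the dimension \(h^0(X,\floor{mD}+A)\) can have order \(m^{3/2}\). We give a short proof using a different threefold, a \(\P^1\)-bundle over the square of an elliptic curve. There the Riemann--Roch theorem reduces the count to summing the positive values of a quadratic polynomial. The divisor is integral and effective, and the argument gives an asymptotic formula for every ample \(A\), in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

For an effective divisor \(D\) on a smooth projective variety \(X\), the function \(h^0(X,mD)\) grows like an integer power of \(m\), and the exponent is the Iitaka dimension \(\kappa(D)\). To obtain an exponent depending only on the numerical class of \(D\), Nakayama~\cite{nakayama} added a fixed ample divisor to each multiple \(mD\). Lesieutre discovered that the exponent can then fail to be an integer.

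\begin{theorem*}[{\cite[Theorem 1]{lesieutre}}]
Some smooth projective threefold \(X\) carries a pseudoeffective \(\R\)-divisor \(D\) with the following property: whenever \(A\) is sufficiently ample,
\[
C_1 m^{3/2} < h^0(X,\floor{mD}+A) < C_2 m^{3/2}
\]
for positive constants \(C_1\) and \(C_2\) independent of \(m\).
\end{theorem*}

His proof takes place on a Calabi--Yau threefold of Oguiso~\cite{oguiso}, where \(D\) is an irrational eigenvector of a birational automorphism of infinite order. The later examples in \cite{flt,hoffstenger,jiangwang} also rely on infinite groups of birational automorphisms. The purpose of this note is to prove the theorem by a direct count, with no birational maps, vanishing theorems, or round-downs. The count gives a stronger statement.

\begin{theorem}
\label{main}
Over any algebraically closed field, there are a smooth projective threefold \(X\) and an effective integral divisor \(D\) on \(X\) such that every ample divisor \(A\) satisfies
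\[
h^0(X,mD+A) = \tfrac43 (bm)^{3/2} + O(m)
\]
for some integer \(b = b(A) > 0\). Moreover, for each such \(A\) there are \(C_1,C_2 > 0\) with
\[
C_1 m^{3/2} < h^0(X,mD+A) < C_2 m^{3/2} \qquad \text{for all } m \geq 1.
\]
\end{theorem}

It follows that the standard notions of numerical dimension already disagree for integral divisors; I know of no earlier example of this. The same divisor answers two questions of Choi and Park~\cite{choipark}. The threefold is an instance of Cutkosky's construction of split projective bundles over abelian surfaces~\cite{cutkosky}. Remarks~\ref{comparison} and~\ref{sources} compare it with earlier work.

\section{Preliminaries}

Divisors are integral unless they are called \(\R\)-divisors, and projective bundles parametrize one-dimensional quotients. For a real number \(x\), set \(x_+ = \max(x,0)\). Implied constants may depend on \(A\), but not on \(m\).

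The rest of this section is not used in the proof of Theorem~\ref{main}. It recalls the invariants to which that theorem will be applied. Let \(D\) be a pseudoeffective divisor on a smooth complex projective variety \(X\).

\begin{definition}[{\cite[Ch.\ V]{nakayama}, \cite{lesieutre}}]
Consider the quantity
\[
\limsup_{m \to \infty} \frac{h^0(X,mD+A)}{m^s}.
\]
Among the exponents \(s\) making it positive for some ample \(A\), the largest integer is \(\kappa_\sigma(D)\) and the real supremum is \(\kappa_\sigma^\R(D)\). The least integer making it finite for every ample \(A\) is \(\kappa_\sigma^+(D)\).
\end{definition}

\begin{definition}[{\cite[Ch.\ V, \S 2]{nakayama}}]
Given a subvariety \(W \subset X\), take a smooth birational model \(\mu : Y \to X\) on which \(\mathcal I_W \cdot \cO_Y = \cO_Y(-G)\) is invertible. One says that \(D\) \emph{numerically dominates} \(W\) if, for each ample \(H\) on \(Y\), there are pseudoeffective classes \(x\mu^\ast D - yG + H\) with \(x\) and \(y\) both arbitrarily large. The least dimension of a subvariety that is not so dominated is \(\kappa_\nu(D)\).
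\end{definition}

\begin{definition}[\cite{bdpp}]
Writing \(\langle - \rangle\) for the positive intersection product, put \(\nubdpp(D) = \max \{ s : \langle D^s \rangle \neq 0 \}\).
\end{definition}

These invariants always satisfy
\begin{equation}
\label{chain}
\kappa(D) \leq \nubdpp(D) \leq \kappa_\sigma^\R(D) \leq \kappa_\nu(D).
\end{equation}
The first inequality is elementary. The other two go back to Lehmann~\cite{lehmann} and Nakayama, and are contained in \cite[Proposition 3.1]{choipark}. For nef \(D\), one has \(\kappa_\nu(D) = \max\{s : D^s \not\equiv 0\}\) \cite[Proposition V.2.22]{nakayama}.

Finally, call an \(\R\)-divisor \emph{movable} if its class lies in the closed cone generated by linear systems without fixed components. Such a class restricts to a pseudoeffective class on every prime divisor. The \emph{positive part} \(P_\sigma(D)\) is the largest movable \(\R\)-divisor that is at most \(D\) \cite[Proposition III.1.14]{nakayama}.

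\section{Main example}

\begin{example}
\label{ex}
Let \(E\) be any elliptic curve, and let \(S = E \times E\). The curves \(F = \{0\} \times E\) and \(F' = E \times \{0\}\) and the diagonal \(\Delta\) have self-intersection \(0\), and any two of them meet transversally in one point. Hence \(T = \Delta - F - F'\) satisfies
\begin{equation}
\label{numbers}
F^2 = F \cdot T = 0, \qquad T^2 = -2.
\end{equation}
Let
\[
\pi : X = \P\bigl(\cO_S \oplus \cO_S(T)\bigr) \to S.
\]
The two summands determine disjoint sections \(\Sigma_+ \in \abs{\cO_X(1)}\) and \(\Sigma_- \sim \Sigma_+ - \pi^\ast T\) of \(\pi\). Our divisor is
\[
D = \Sigma_- + \Sigma_+ + \pi^\ast F.
\]
\end{example}

\begin{theorem}
\label{invariants}
Over \(\CC\), the divisor of Example~\ref{ex} has the following invariants:
\begin{enumerate}
\item \(\kappa(D) = \nubdpp(D) = \kappa_\sigma(D) = 1\);
\item \(\kappa_\sigma^\R(D) = 3/2\);
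\item \(\kappa_\sigma^+(D) = \kappa_\nu(D) = 2\);
\item \(P_\sigma(D) = \pi^\ast F\), and \(\kappa_\nu(P_\sigma(D)) = 1\).
\end{enumerate}
\end{theorem}

We first prove Theorem~\ref{main} for this \(X\) and \(D\), and then read off the invariants.

\begin{heuristic*}
To see where the exponent comes from, twist by \(\pi^\ast F'\) in place of an ample divisor. The sections of \(mD + \pi^\ast F'\) decompose into sections of the divisors \(mF + F' + kT\) on \(S\), for \(\abs{k} \leq m\). The \(k\)th of these has Euler characteristic \(m - k^2\), and it has no sections when this number is negative. So about \(2\sqrt m\) summands contribute, and their total should be close to
\[
\sum_{k \in \Z} (m-k^2)_+ \approx \tfrac43 m^{3/2}.
\]
\end{heuristic*}

The proof needs one lemma, which says that on \(S\) the Euler characteristic determines \(h^0\) up to a controlled error.

\begin{lemma}
\label{surface}
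Let \(L\) be a divisor on \(S\) with \(b = L \cdot F > 0\), and put \(\chi = L^2/2\). Then
\[
\chi_+ \leq h^0(S,L) \leq (\chi + b)_+.
\]
\end{lemma}

\begin{proof}
Every curve on \(S\) moves under translation, so effective divisors on \(S\) are nef. Since \(K_S \sim 0\) and \(-L \cdot F < 0\), we have \(h^2(S,L) = h^0(S,-L) = 0\). Riemann--Roch then gives \(h^0(S,L) \geq \chi\), which is the lower bound.

For the upper bound, let \(j \geq 0\) be the least integer for which \((L-jF)^2/2 = \chi - jb\) is negative. Then \(jb \leq (\chi+b)_+\) by minimality, and \(L - jF\) has no sections because it is not nef. Each divisor \(L - iF\) has degree \(b > 0\) on the elliptic curve \(F\), so restriction to \(F\) gives
\[
h^0(S,L-iF) \leq h^0(S,L-(i+1)F) + b.
\]
Applying this for \(0 \leq i < j\), we get \(h^0(S,L) \leq jb\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As \(X\) is a \(\P^1\)-bundle, we can write \(A \sim a\Sigma_+ + \pi^\ast B\) for an integer \(a\) and a divisor \(B\) on \(S\). Restricting \(A\) to a fiber of \(\pi\) shows that \(a > 0\), and restricting it to \(\Sigma_-\) shows that \(B\) is ample. Put \(b = B \cdot F > 0\).

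We have \(mD + A \sim (2m+a)\Sigma_+ + \pi^\ast(mF + B - mT)\), while for \(n \geq 0\),
\[
\pi_\ast \cO_X(n\Sigma_+) = \Sym^n\bigl(\cO_S \oplus \cO_S(T)\bigr) = \bigoplus_{i=0}^n \cO_S(iT).
\]
The projection formula therefore gives
\[
h^0(X,mD+A) = \sum_{k=-m}^{m+a} h^0(S,L_k), \qquad L_k = mF + B + kT.
\]
By \eqref{numbers}, we have \(L_k \cdot F = b\) and
\[
\tfrac12 L_k^2 = bm + \tfrac12 B^2 + k\,(B \cdot T) - k^2 = R - (k-c)^2,
\]
where \(c = \frac12 B \cdot T\) and \(R = bm + \frac12 B^2 + c^2\). Lemma~\ref{surface} now yields
\begin{equation}
\label{sandwich}
\sum_{k=-m}^{m+a} \bigl(R - (k-c)^2\bigr)_+ \;\leq\; h^0(X,mD+A) \;\leq\; \sum_{k=-m}^{m+a} \bigl(R + b - (k-c)^2\bigr)_+ .
\end{equation}

Here \(c\) is fixed and \(R = bm + O(1)\). The summands thus vanish outside a range \(\abs{k} = O(\sqrt m)\), and for large \(m\) both sums may be taken over all of \(\Z\). For \(r > 0\), the function \(f(x) = (r - (x-c)^2)_+\) has integral \(\frac43 r^{3/2}\) and total variation \(2r\). Comparing \(f(k)\) with \(\int_k^{k+1} f\) for each \(k\) gives
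\[
\Bigl\lvert\, \sum_{k \in \Z} f(k) - \tfrac43 r^{3/2} \Bigr\rvert \leq 2r.
\]
Taking \(r = R\) and \(r = R+b\), we find that both sides of \eqref{sandwich} equal \(\frac43 (bm)^{3/2} + O(m)\). This proves the asymptotic formula.

Finally, the term \(k = 0\) on the left of \eqref{sandwich} is \(bm + \frac12 B^2 > 0\) for every \(m \geq 1\). So \(h^0(X,mD+A)/m^{3/2}\) is a sequence of positive numbers with a finite positive limit, and it lies strictly between two positive constants.
\end{proof}

\begin{remark}
The bounds \eqref{sandwich} can be evaluated by hand. Take \(B = 2F + F'\). Both \(B\) and \(B + T = F + \Delta\) are ample, so \(A = \Sigma_+ + \pi^\ast B\) is ample, with \(b = 1\), \(c = 0\) and \(R = m+2\). For \(m = 98\) we get
\[
1330 \leq h^0(X,98D+A) \leq 1351,
\]
while \(\frac43 R^{3/2} = 1333.3\dots\).
\end{remark}

\begin{proof}[Proof of Theorem~\ref{invariants}, (1)--(3)]
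Theorem~\ref{main} gives the values of \(\kappa_\sigma\), \(\kappa_\sigma^\R\) and \(\kappa_\sigma^+\). The divisor \(\pi^\ast F\) is a fiber of a morphism from \(X\) onto \(E\), and \(D \geq \pi^\ast F\), so \(\kappa(D) \geq 1\). Since \(\kappa\), \(\nubdpp\) and \(\kappa_\nu\) are integers, \eqref{chain} forces \(\kappa(D) = \nubdpp(D) = 1\) and \(\kappa_\nu(D) \geq 2\).

Suppose that \(D\) numerically dominated a smooth very ample surface \(W \subset X\). Pushing forward to \(X\), we would obtain pseudoeffective classes \(xD - (yW - \mu_\ast H)\) with \(x\) and \(y\) arbitrarily large. For large \(y\) the class \(yW - \mu_\ast H\) is ample, so \(D\) would be big. This contradicts \(\kappa(D) = 1\), and hence \(\kappa_\nu(D) = 2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariants}, (4)]
Since \(\pi^\ast F\) is movable, \(\pi^\ast F \leq P_\sigma(D) \leq D\). Thus \(P_\sigma(D) = x\Sigma_- + y\Sigma_+ + \pi^\ast F\) for some \(x,y \in [0,1]\). Its restrictions to \(\Sigma_-\) and \(\Sigma_+\) are the classes \(F - xT\) and \(F + yT\) on \(S\). These are pseudoeffective, hence nef, and their squares are \(-2x^2\) and \(-2y^2\). It follows that \(x = y = 0\). The class \(\pi^\ast F\) is nef and nonzero with square zero, so \(\kappa_\nu(\pi^\ast F) = 1\).
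\end{proof}

\begin{remark}
Choi and Park ask in \cite[\S 1]{choipark} whether \(\kappa(D) = \nubdpp(D)\) implies \(\kappa(D) = \kappa_\nu(D)\), and whether \(\kappa_\nu\) is unchanged on passing to the positive part. By Theorem~\ref{invariants}, the answer to both questions is no.
\end{remark}

\begin{remark}
\label{comparison}
The numerical dimensions in parts (1)--(3) take the same values as in \cite{lesieutre}. The argument there starts from Oguiso's description of the birational involutions and the movable cone of his threefold. It moves \(\floor{mD}+A\) into the nef cone by a birational map depending on \(m\), applies Kawamata--Viehweg vanishing, and estimates the effect of rounding.

Hoff and Stenger~\cite{hoffstenger} extend this method to all smooth Calabi--Yau threefolds of Picard number two with infinite birational automorphism group, using the cone conjecture, which is known in that case. Jiang and Wang~\cite{jiangwang} treat higher dimensions as well. Filip, Lesieutre and Tosatti~\cite{flt} use the larger groups acting on Wehler manifolds to produce \(\R\)-divisors whose growth oscillates between two powers of \(m\). The present example says nothing about Calabi--Yau varieties, and does not recover those results.
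\end{remark}

\begin{remark}
\label{sources}
Counting sections on a split projective bundle by means of the round nef cone of an abelian surface is Cutkosky's idea~\cite{cutkosky}; see also \cite[\S 2.3]{lazarsfeld}. Variants of it give divisors with no Zariski decomposition on any birational model \cite[Ch.\ IV]{nakayama} and divisors with transcendental volume~\cite{klm}. In Cutkosky's example a segment of classes crosses the boundary of the cone at an irrational point. Here the segment from \(F - T\) to \(F + T\) is instead tangent to the cone at the rational point \(F\), and the tangency produces the square root.

The divisor \(T\) represents the Poincar\'e bundle. Hacon and Urbinati~\cite{haconurbinati} recently used the quadratic growth of \((kT)^2\), set against a twist linear in \(k\), to disprove a global generation conjecture for Weil divisors. The same intersection numbers drive the count above.
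\end{remark}

\begin{thebibliography}{99}

\bibitem{bdpp}
S\'ebastien Boucksom, Jean-Pierre Demailly, Mihai P\u{a}un, and Thomas Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), no.~2, 201--248.

\bibitem{choipark}
Sung Rak Choi and Jinhyung Park, \emph{Comparing numerical Iitaka dimensions again}, arXiv:2111.00934.

\bibitem{cutkosky}
Steven Dale Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), no.~1, 149--156.

\bibitem{flt}
Simion Filip, John Lesieutre, and Valentino Tosatti, \emph{The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds}, arXiv:2312.01012.

\bibitem{haconurbinati}
Christopher Hacon and Stefano Urbinati, \emph{Weil divisors and accumulating jumping numbers}, arXiv:2612.15378.

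\bibitem{hoffstenger}
Michael Hoff and Isabel Stenger, \emph{On the numerical dimension of Calabi--Yau 3-folds of Picard number 2}, arXiv:2111.13521.

\bibitem{jiangwang}
Chen Jiang and Long Wang, \emph{On numerical dimensions of Calabi--Yau varieties}, arXiv:2208.00654.

\bibitem{klm}
Alex K\"uronya, Victor Lozovanu, and Catriona Maclean, \emph{Volume functions of linear series}, arXiv:1008.3986.

\bibitem{lazarsfeld}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Springer-Verlag, Berlin, 2004.

\bibitem{lehmann}
Brian Lehmann, \emph{Comparing numerical dimensions}, Algebra Number Theory \textbf{7} (2013), no.~5, 1065--1100.

\bibitem{lesieutre}
John Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. \textbf{31} (2022), no.~1, 113--126; arXiv:1904.10832.

\bibitem{nakayama}
Noboru Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Mathematical Society of Japan, Tokyo, 2004.

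\bibitem{oguiso}
Keiji Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), no.~4, 775--795.

\end{thebibliography}

\end{document}
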